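\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\PGL}{\mathrm{PGL}}

\title{Deltahedra and universal Severi varieties\\ of low genus $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Ciliberto and Dedieu that the
universal Severi varieties of nodal hyperplane sections of primitive $K3$
surfaces of genus $g$ are irreducible for $3\le g\le 11$, $g\ne 10$.
A comparison of Taylor coefficients replaces the degeneration to cones, and a
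count on the convex deltahedra replaces the results on Gaussian maps.
\end{abstract}

\section*{Introduction}

The Severi problem asks whether the irreducible nodal curves of a given genus
in a linear system form an irreducible family. Harris \cite{harris} showed that
they do in the plane. On a $K3$ surface rational curves are isolated, so it is
natural to let the surface move as well. This leads to the \emph{universal
Severi variety} $\mathscr V^g_h$ of pairs $(X,C)$, where $X$ is a primitive
$K3$ surface of genus $g$ and $C$ is an irreducible nodal hyperplane section
of geometric genus $h$.

Ciliberto and Dedieu \cite{cd} proved that $\mathscr V^g_h$ is irreducible for
$3\le g\le 11$, $g\neq 10$, and all $0\le h\le g$. Later results allow larger
$g$, but require either few nodes \cite{kemeny,cd2} or $h\ge 4$ \cite{blc}, so
they do not contain this theorem.

This note gives a simpler proof of the full theorem. We keep the reduction made
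in \cite{cd}: fix a general nodal canonical curve $C\subset\P^{g-1}$, with
normal bundle $N_C$, and control the $K3$ surfaces through it by the number
\[
\tau(C)=\sum_{k\ge 1}h^0\bigl(C,N_C(-k)\bigr).
\]
Two things must then be done, and we do each by an elementary argument.

The first is to show that the surfaces through $C$ form a single family. In
\cite{cd} they are degenerated to the cone over $C$, following Pinkham
\cite{pinkham}, and a fibre of the flag Hilbert scheme is shown to be smooth at
the cone. This uses the projective Cohen--Macaulay property of $K3$ surfaces
and of singular canonical curves. We observe instead that a surface through $C$
is determined by $\tau(C)$ of its Taylor coefficients
(Lemma~\ref{lem:taylor}). Two families of dimension $\tau(C)$ are therefore
dense in the same affine space, and must meet.

The second is to show that $\tau(C)\le 23-g$. In \cite{cd} this is read off,
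genus by genus, from a table quoted from the work of Ciliberto and Miranda
\cite{cm} on Gaussian maps of graph curves. We prove it directly
(Proposition~\ref{prop:graph}). A convex polyhedron with $g+1$ vertices and
equilateral triangular faces, called a \emph{convex deltahedron}, exists exactly
when $3\le g\le 11$, $g\ne 10$ \cite{fw}. For the associated graph curve, the
bound comes down to Riemann--Roch on a cycle of lines and Euler's formula.

Apart from the basic properties of the moduli spaces involved, the one
substantial result we quote is the theorem of Mori and Mukai that a general
\emph{smooth} curve of genus $g$ in this range lies on a $K3$ surface. It is
used for the same purpose in \cite{cd}.

Section~\ref{sec:K3} states the results we quote. In Section~\ref{sec:main} we
set up the parameter spaces (\S\ref{ssec:hilb}), carry out the two steps above
(\S\S\ref{ssec:taylor} and \ref{ssec:graph}, where their antecedents are
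indicated), and conclude (\S\ref{ssec:proof}).

\section{$K3$ surfaces and their Severi varieties}\label{sec:K3}

\subsection{Generalities}

We work over $\C$, with $g\ge 3$. Let $\mathscr B_g$ be the moduli stack of
\emph{primitive $K3$ surfaces of genus $g$}, that is, of $K3$ surfaces $X$ with
an indivisible, globally generated line bundle $L$ such that $L^2=2g-2$. It is
smooth and irreducible of dimension $19$. For general $(X,L)$, the system $|L|$
embeds $X$ in $\P^g$, and each hyperplane section $C$ is embedded by the
complete system $|\omega_C|$ (see \cite{bhpv,sd}).

\subsection{Universal Severi varieties}\label{ssec:usv}

For $0\le h\le g$, the \emph{Severi variety} $V_h(X,L)\subset |L|$ parametrizes
the irreducible curves with $g-h$ nodes and no other singularities. For general
$(X,L)$ it is nonempty and smooth of pure dimension $h$ \cite{tan,chen}. Over a
dense open substack $\mathscr B_g^\circ\subset\mathscr B_g$, these varieties
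are the fibres of a smooth morphism
\[
\mathscr V^g_h\longrightarrow \mathscr B_g^\circ ,
\]
whose source is the \emph{universal Severi variety} (see
\cite[Proposition 4.8]{fkps}; the standing assumption $h\ge2$ made there plays
no role in that proposition). Thus $\mathscr V^g_h$ is smooth of pure dimension
$19+h$, and each of its components dominates $\mathscr B_g$. Shrinking
$\mathscr B^\circ_g$ therefore loses no component. In particular we may assume
that $L$ is very ample for all $(X,L)\in\mathscr B^\circ_g$.

\subsection{The moduli map}

The stack $\mathscr V^g_g$ of smooth hyperplane sections is open in a
$\P^g$-bundle over $\mathscr B_g^\circ$, hence irreducible. Forgetting the
surface maps it to the moduli stack $\mathscr M_g$ of smooth curves.

\begin{theo}[Mori--Mukai \cite{mm}, Mukai \cite{mukai}]\label{theo:mukai}
For $3\le g\le 11$, $g\neq 10$, the map $\mathscr V^g_g\to\mathscr M_g$ is
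dominant.
\end{theo}

\section{The main theorem}\label{sec:main}

\begin{theo}[Ciliberto--Dedieu]\label{theo:main}
Let $3\le g\le 11$, $g\ne 10$, and $0\le h\le g$. Then $\mathscr V^g_h$ is
irreducible.
\end{theo}

From now on $g$ and $h$ are as in this statement.

\subsection{The Hilbert schemes}\label{ssec:hilb}

Fix a hyperplane $H\subset\P^g$. A \emph{canonical curve} will be a stable
curve $C$ of arithmetic genus $g$, embedded in $H$ by $|\omega_C|$. We write
$N_C$ for its normal bundle in $H$, and define $\tau(C)$ as in the
introduction; the sum is finite.

Let $\mathcal C_h$ be the locus, in the Hilbert scheme of $H$, of irreducible
canonical curves with exactly $g-h$ nodes. The irreducible curves with $g-h$
nodes form an irreducible stratum of $\overline{\mathscr M}_g$ of dimension
$2g-3+h$, since they are obtained from $\mathscr M_{h,2(g-h)}$ by gluing the
marked points in pairs. The locus $\mathcal C_h$ is a $\PGL(g)$-bundle over an
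open part of this stratum, so it is irreducible of dimension $g^2+2g-4+h$.

Let $\mathcal W_h$ be the locus, in the Hilbert scheme of $\P^g$, of surfaces
$X$ embedded by $|L|$, with $(X,L)\in\mathscr B_g^\circ$ and
$X\cap H\in V_h(X,L)$. It is a principal bundle over $\mathscr V^g_h$ under the
stabilizer of $H$ in $\PGL(g+1)$, a group of dimension $g^2+g$. So
$\mathcal W_h$ is smooth of pure dimension
\begin{equation}\label{eq:dim}
g^2+g+19+h=\dim\mathcal C_h+(23-g),
\end{equation}
and it suffices to prove that it is irreducible. We use the morphism
\[
p:\mathcal W_h\to\mathcal C_h,\qquad X\mapsto X\cap H,
\]
and write $F_C$ for its reduced fibre over $C$. If $X\in F_C$ has normal bundle
$N_X$ in $\P^g$, then $N_X|_C=N_C$.

\subsection{Taylor coefficients}\label{ssec:taylor}

Two surfaces through $C$ first differ by a section of some $N_C(-k)$. This is a
familiar principle in the theory of extensions of projective varieties
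(compare \cite{lvovsky,wahl,cds}). We use it in the following form.

\begin{lem}\label{lem:taylor}
For every $C\in\mathcal C_h$ there is an injective morphism
$F_C\to\A^{\tau(C)}$.
\end{lem}

\begin{proof}
Choose affine coordinates $(t,u,y_1,\dots,y_{g-2})$ on a chart of $\P^g$
meeting $C$, such that $H=\{t=0\}$ and $u$ is not constant on $C$. Let
$U\subset C$ be the dense open set of smooth points in this chart at which
$du|_C\neq0$. Near $q\in U$, each $X\in F_C$ is a graph $y_j=a^X_j(t,u)$. Let
$c_{q,j,k}(X)$ be the coefficient of $t^k$ in $a_j^X(t,u(q))$. This is a
regular function on $F_C$, because $(t,u)$ makes the universal surface \'etale
over $F_C\times\A^2$ along $F_C\times\{q\}$.

The chart trivializes $\O(1)$, and the fields $\partial/\partial y_j$
trivialize $N_C$ on $U$. So a section $\sigma\in\H^0(N_C(-k))$ has components
$\sigma_j$ on $U$, and these determine it. Hence, for each $k\ge1$, we can
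choose a basis of $\H^0(N_C(-k))^\vee$ among the functionals
$\sigma\mapsto\sigma_j(q)$. This selects $\tau(C)$ triples $(q,j,k)$ in all. We
claim that the corresponding functions $c_{q,j,k}$ separate the points of
$F_C$.

Let $X\neq Y$ be in $F_C$, and let $k\geq1$ be the largest integer such that
$\mathcal I_X\cdot\O_Y\subset\O_Y(-kC)$. Restriction to $Y$ induces a nonzero
map
\[
N_C^\vee=\mathcal I_X\otimes\O_C\longrightarrow \O_Y(-kC)|_C=\O_C(-k),
\]
that is, a nonzero section $\sigma$ of $N_C(-k)$. Applying it to the local
equations $y_j-a_j^X$ of $X$ gives
\[
a_j^Y-a_j^X=t^k\sigma_j+O(t^{k+1}).
\]
Thus $c_{q,j,k}(Y)-c_{q,j,k}(X)=\sigma_j(q)$, which is nonzero for one of the
selected triples.
\end{proof}

\subsection{Graph curves of deltahedra}\label{ssec:graph}

Let $K$ be the following triangulation of the sphere with $g+1$ vertices:
\begin{center}
\begin{tabular}{c|l}
$g$ & $K$\\ \hline
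$3$ & the tetrahedron\\
$4,5,6$ & the bipyramid over a $(g-1)$-gon\\
$7$ & the square antiprism, with a diagonal drawn in each base\\
$8$ & the triangular prism, with a pyramid on each square face\\
$9,11$ & the square, resp.\ pentagonal, antiprism, with a pyramid on each base
\end{tabular}
\end{center}
These are the combinatorial types of the convex deltahedra. For $g\ge5$ we only
use that \emph{every vertex has valency $4$ or $5$}.

Index the coordinates $x_v$ of $\P^g$ by the vertices of $K$, and take
$H=\{\sum x_v=0\}$. For a face $T$, the equations $x_v=0$, $v\notin T$, define
a line $\ell_T\subset H$. In the same way an edge $e$ defines a point $q_e$.
Two lines meet exactly when their faces share an edge $e$, and they then meet
at $q_e$. So $\Gamma=\bigcup\ell_T$ is a stable curve of genus $g$, with $2g-2$
components and $3g-3$ nodes. The faces containing a vertex $v$ give a cycle of
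lines $Z_v\subset\Gamma$. The other faces triangulate a disc, so they give a
connected curve $\Gamma_v$. The curves $Z_v$ and $\Gamma_v$ meet at the points
$q_e$ with $e$ in the link of $v$.

This construction is due to Bayer and Eisenbud \cite{be}, and Gaussian maps of
such planar graph curves were studied by Miranda \cite{miranda}. The unions of
planes attached to deltahedra occur in work of Altmann, Christophersen and Ilten
\cite{ac,ci} on deformations of Stanley--Reisner schemes, which suggested our
choice of $K$.

We recall why $\Gamma$ is a canonical curve. Residues identify
$\H^0(\omega_\Gamma)$ with the space of $1$-cycles of the dual graph. The
cycles $Z_v$, oriented by the sphere, give sections $\omega_v$ which span this
space, with the single relation $\sum\omega_v=0$. On $\ell_T$ the section
$\omega_v$ is zero if $v\notin T$, and has its only zero at
$q_{T\setminus v}$ if $v\in T$. So the map $(\omega_v)_v$ sends each $\ell_T$
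linearly to itself and fixes its three nodes. It is therefore the given
embedding.

Call two vertices $v,w$ \emph{opposite across the edge $e$} if $e\cup v$ and
$e\cup w$ are the two faces containing $e$. For an opposite pair $\{v,w\}$, let
$E_{vw}$ be the set of all such edges, that is, of the edges common to the
links of $v$ and $w$. Let $n_{vw}$ be the number of vertices lying on two edges
of $E_{vw}$.

\begin{lem}\label{lem:comb}
Let $g\ge5$. Opposite vertices are not adjacent, each $E_{vw}$ is a path or the
whole link of $w$, and $\sum_{\{v,w\}}n_{vw}\le 2(11-g)$.
\end{lem}

\begin{proof}
First, any three mutually adjacent vertices $a,b,c$ span a face. Otherwise each
of them sends an edge into each of the two discs bounded by $abc$. There are at
most nine such edges, so one disc receives at most four, and two of the
vertices, say $a$ and $b$, send only one edge into it. If $abd$ is the face on
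$ab$ in this disc, then $acd$ and $bcd$ are faces too. So $d$ has valency $3$,
a contradiction.

If $v,w$ were adjacent and opposite across $ab$, then $avw$ would be a face,
and $a$ would have valency $3$. Next, the link of $w$ has length at most $5$,
so any two disjoint edges of $E_{vw}$ are joined by an edge of this link. Both
ends of that edge are adjacent to $v$, so it lies in $E_{vw}$. Hence $E_{vw}$
is connected.

Finally, if $ab$ and $ac$ are two edges of $E_{vw}$, the link of $a$ is the
quadrilateral $vbwc$, with $\{v,w\}$ as one of its two diagonals. So
$\sum n_{vw}$ is at most twice the number of vertices of valency $4$. By
Euler's formula, that number is
$\sum_v(5-\operatorname{val}v)=5(g+1)-2(3g-3)=11-g$.
\end{proof}

\begin{prop}\label{prop:graph}
One has $\tau(\Gamma)\le 23-g$.
\end{prop}

\begin{proof}
For $g=3$, $\Gamma$ is a plane quartic, and $\tau(\Gamma)=10+6+3+1=20$. For
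$g=4$, it is the complete intersection $x_0x_1=x_2x_3x_4=0$ in $H$, and
$\tau(\Gamma)=(4+1)+(9+4+1)=19$. Assume now $g\ge5$.

View $\sigma\in\H^0(N_\Gamma(-k))$ as a map
$\mathcal I_{\Gamma/H}\to\O_\Gamma(-k)$. The coordinate $x_v$ vanishes on the
open subset $\Gamma\setminus Z_v$ of $\Gamma$. So $s_v=\sigma(x_v)$ is a
rational section of $\O_{\Gamma_v}(1-k)$, regular away from $Z_v$. The $s_v$
determine $\sigma$, because the $x_v$ with $v\notin T$ generate the ideal of
$\Gamma$ at a general point of $\ell_T$.

Let $v,w$ be opposite across $e$. Then $x_vx_w$ vanishes on $\Gamma$. On the
line $\ell_{e\cup w}$ we have $x_ws_v=\sigma(x_vx_w)$, and $x_w$ has a simple
zero at $q_e$. So $s_v$ has at most a simple pole at $q_e$ and, by symmetry,
\begin{equation}\label{eq:poles}
s_v\text{ is regular at }q_e\iff\sigma(x_vx_w)(q_e)=0
\iff s_w\text{ is regular at }q_e .
\end{equation}

Choose an order $(v,w)$ on each opposite pair. Since $v$ and $w$ are not
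adjacent, $Z_w$ lies in $\Gamma_v$ and meets $Z_v$ in
$D_{vw}=\sum_{e\in E_{vw}}q_e$. These are smooth points of $Z_w$, at most one
on each line. Sending $\sigma$ to the restrictions $s_v|_{Z_w}$ defines a
linear map
\[
\rho:\bigoplus_{k\ge1}\H^0\bigl(N_\Gamma(-k)\bigr)\longrightarrow
\bigoplus_{\{v,w\}}M_{vw},
\]
where
\[
M_{vw}=\H^0\bigl(\O_{Z_w}(D_{vw})\bigr)/\C\ \oplus\
\bigoplus_{k\ge2}\H^0\bigl(\O_{Z_w}(1-k)(D_{vw})\bigr).
\]

\emph{The kernel of $\rho$ has dimension at most $g+1$.} Indeed, if
$\rho(\sigma)=0$, then by \eqref{eq:poles} every $s_v$ is regular on the
connected curve $\Gamma_v$. So it is a constant if $k=1$, and zero if $k\ge2$.

\emph{The space $M_{vw}$ has dimension at most $n_{vw}$.} Let $r\geq 1$ be the
number of edges of $E_{vw}$. The cycle $Z_w$ has arithmetic genus $1$ and
trivial dualizing sheaf, so by Riemann--Roch the first summand has dimension
$r-1$. For $k\ge2$, the bundle $\O_{Z_w}(1-k)(D_{vw})$ has degree $\le0$ on each
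line, so a section which vanishes at one point vanishes everywhere. Hence it has
$h^0\le1$, and $h^0=0$ unless all these degrees are zero, that is, unless $k=2$
and $E_{vw}$ is the whole link of $w$. Thus $\dim M_{vw}\le r-1$ if $E_{vw}$ is
a path, and $\dim M_{vw}\le r$ if it is the whole link. In both cases the bound
is $n_{vw}$.

Lemma~\ref{lem:comb} now gives $\tau(\Gamma)\le(g+1)+2(11-g)=23-g$.
\end{proof}

\begin{cor}\label{cor:general}
A general $C\in\mathcal C_h$ satisfies $\tau(C)\le23-g$.
\end{cor}

\begin{proof}
The nodes of a stable curve can be smoothed independently \cite{dm}. Smooth the
$2g-3$ nodes of $\Gamma$ on a spanning tree of its dual graph and $h$ further
nodes, keeping the remaining $g-h$. The resulting curves are irreducible. The
canonical embedding extends to nearby fibres, because $h^0(\omega)=g$ is
constant. So $\Gamma$ lies in the closure of the irreducible variety
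$\mathcal C_h$.

Nodal curves are local complete intersections, so each $h^0(N_C(-k))$ is upper
semicontinuous in families of canonical curves. So is $\tau$, since the
vanishing of one term forces that of all later ones.
\end{proof}

\subsection{Proof of the main theorem}\label{ssec:proof}

We first show that every component of $\mathcal W_h$ dominates $\mathcal C_h$.
As in \cite{beauville,fkps,cd}, the point is that the tangent space to a fibre
depends only on the surface, and not on its hyperplane section.

\begin{prop}\label{prop:dominant}
Every irreducible component of $\mathcal W_h$ dominates $\mathcal C_h$, with
general fibre of dimension $23-g$.
\end{prop}

\begin{proof}
Let $X$ be a general point of a component, and $C=X\cap H$. Then $X$ is general
in $\mathscr B_g$ by \S\ref{ssec:usv}. By Theorem~\ref{theo:mukai} and the case
$h=g$ of Corollary~\ref{cor:general}, a general hyperplane section $C'$ of $X$
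has $\tau(C')\le 23-g$. Since $\H^0(N_X(-k))=0$ for large $k$, the exact
sequences
\[
0\to N_X(-k-1)\to N_X(-k)\to N_{C'}(-k)\to0\qquad(k\ge1)
\]
give $h^0(N_X(-1))\le\tau(C')\le23-g$. The tangent space to $F_C$ at $X$ lies
in the kernel of $\H^0(N_X)\to\H^0(N_C)$, which is $\H^0(N_X(-1))$. So $F_C$
has dimension at most $23-g$ at $X$, and both assertions follow from
\eqref{eq:dim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $W$ and $W'$ be irreducible components of $\mathcal W_h$, and let
$C\in\mathcal C_h$ be general. By Lemma~\ref{lem:taylor} and
Corollary~\ref{cor:general} there is an injective morphism $F_C\to\A^{23-g}$.
By Proposition~\ref{prop:dominant}, both $W\cap F_C$ and $W'\cap F_C$ have
dimension $23-g$. Their images are therefore dense constructible subsets of
$\A^{23-g}$, so they meet. By injectivity $W$ meets $W'$, and since
$\mathcal W_h$ is smooth, $W=W'$.
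\end{proof}

\begin{rem}
(i) For $g=11$, $K$ is the icosahedron and each $E_{vw}$ is a single edge. The
essential point of Proposition~\ref{prop:graph} is then that a function on a
cycle of lines cannot have exactly one simple pole.

(ii) The argument says nothing about $g=10$. There is no convex deltahedron with
eleven vertices, and Theorem~\ref{theo:mukai} fails in that genus \cite{mukai}.
\end{rem}

\end{document}
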